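\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}[1]{\mathscr{#1}}

\begin{document}
\title{The pigeonhole principle\\ and slowly synchronizing automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short proof for the exact reset thresholds of all nine series of
slowly synchronizing automata studied by Ananichev, Gusev, and Volkov. The lower
bounds come from the fact that among $m$ distinct non-negative integers, one is
at least $m-1$.
\end{abstract}

\section{Background and outline of the paper}

This paper offers an elementary explanation of why the best known slowly
synchronizing automata are slow. A (complete deterministic) \emph{automaton}
consists of a finite set $Q$ of states and a finite alphabet whose letters act on
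$Q$. We write $q\cdot w$ for the state reached from $q$ by reading the word $w$
from left to right, $P\cdot w$ for the image of a set $P\subseteq Q$, and $|w|$
for the length of $w$. A state $q$ and a letter $x$ define an \emph{edge}
$q\to q\cdot x$ labelled $x$. If $Q\cdot w$ is a singleton, then $w$ is a
\emph{reset word}. An automaton that has such a word is \emph{synchronizing}, and
the least length of one is its \emph{reset threshold}.

\v{C}ern\'y \cite{Ce64} found automata $\A{C}_n$ with $n$ states and reset
threshold $(n-1)^2$. The conjecture that bears his name says that no larger value
occurs; see \cite{Vo26} for a survey. Few series are known to come close to this
value. The main result of Ananichev, Gusev, and Volkov \cite[Theorems 2--9]{AGV13}
determines the reset thresholds of nine of them, including $\A{C}_n$ and the series
$\A{B}_n$ that had been analysed in \cite{AVZ} by means of a game with coins.

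The lower bounds in \cite{AGV13} start from the exponents of certain primitive
digraphs, due to Wielandt and to Dulmage and Mendelsohn \cite{DM64}. Two series
need in addition Sylvester's formula for the Frobenius number of two integers.
Five others are reduced to auxiliary automata by rewriting a shortest reset word
over a new alphabet. For the four series that need no rewriting, Sylvester's
formula can replace the exponents. This route was taken in \cite{AGV10}, and its
most economical form known to us is that of Gusev and Pribavkina \cite{GP}.

Our proof uses no exponents, Frobenius numbers, or rewriting, and depends on no
cited result. We mark one edge of the automaton (two in $\A{B}_n$) and observe
that, under a reset word, different states must cross marked edges different
numbers of times. Section~2 presents this observation together with a recipe for
reset words. Section~3 applies both to the nine series. Section~4 relates the
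argument to earlier work.

\section{Marked edges and their crossings}

The whole idea is visible in $\A{C}_n$. Its states are $1,\dots,n$; the letter $b$
adds $1$ modulo $n$, while $a$ sends $n$ to $1$ and fixes the other states. Mark
the edge $n\to1$ labelled $a$. Let a word $w$ with $r$ occurrences of $b$ send all
states to $s$, and let $c(q)$ be the number of times the path labelled $w$ from
$q$ crosses the marked edge. Then
\[
q+r+c(q)\equiv s\pmod n .
\]
Hence the $n$ numbers $c(q)$ are distinct, and one of them is at least $n-1$.
Between two crossings a path has to climb from $1$ to $n$, which takes at least
$n-1$ letters. Therefore $|w|\ge(n-1)+(n-2)(n-1)=(n-1)^2$.

We now state the same argument with parameters. From here on $Q=\{1,\dots,n\}$
and $M=\{1,\dots,m\}$, where $2\le m\le n$. A \emph{phase} is a map
$\varphi\colon Q\to\mathbb{Z}/m\mathbb{Z}$ such that $\varphi(q)=q\bmod m$ for all
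$q\in M$.

\begin{lemma}\label{count}
Suppose that some edges of an automaton are marked, and that there are a phase
$\varphi$, integers $d$ and $\ell>0$, and an integer $r_x$ for each letter $x$,
such that every edge $q\to q'$ labelled $x$ satisfies
\begin{equation}\label{edge}
\begin{aligned}
\varphi(q')&=\varphi(q)+r_x,   &\quad q'&\le q+1      &&\text{if it is unmarked},\\
\varphi(q')&=\varphi(q)+r_x+d, &\quad q'&\le q+1-\ell &&\text{if it is marked}.
\end{aligned}
\end{equation}
If $M\cdot w=\{s\}$, then $|w|\ge\ell(m-1)+s-m$.
\end{lemma}

\begin{proof}
Let $r$ be the sum of the numbers $r_x$ along $w$. For $q\in M$, let $c(q)$ count
the crossings of marked edges on the path labelled $w$ from $q$. Summing
\eqref{edge} along this path gives
\[
\varphi(s)=\varphi(q)+r+d\,c(q),\qquad s\le q+|w|-\ell\,c(q).
\]
By the equality, $c(q)$ determines $\varphi(q)$, and hence $q$. So the $m$
non-negative integers $c(q)$ are distinct, and $c(q)\ge m-1$ for some $q\le m$.
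For this $q$ the inequality gives the claim.
\end{proof}

The matching reset words come from a familiar construction, essentially that of
\cite{Ce64} and \cite[Lemma~2]{GP}.

\begin{lemma}\label{word}
Let $s\in M$, let $d$ be coprime to $m$, and let a letter $x$ act on $M$ as the
cycle $(1\,2\,\dots\,m)$. Suppose that a word $v$ satisfies
\begin{equation}\label{v}
M\cdot v\subseteq M,\qquad m\cdot v=s,\qquad
q\cdot v\equiv q+s-d\pmod m\quad\text{for } q<m.
\end{equation}
Then $(vx^{m-s})^{m-2}v$ sends every state of $M$ to $s$.
\end{lemma}

\begin{proof}
The word $u=vx^{m-s}$ maps $M$ into itself, fixes $m$, and subtracts $d$ modulo
$m$ from every other state of $M$. Each state of $M$ is congruent to $jd$ for some
$0\le j\le m-1$, so $M\cdot u^{m-1}=\{m\}$. Finally, $u^{m-1}=(u^{m-2}v)x^{m-s}$,
and $s$ is the only state of $M$ that $x^{m-s}$ sends to $m$.
\end{proof}

\section{Nine series of slowly synchronizing automata}

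\paragraph*{3.1. Overview.}
Table~\ref{automata} defines the automata. In each of them $q\cdot a=q+r_a$ and
$q\cdot b=q+1$, apart from the listed exceptions. A double arrow is an edge like
any other; it indicates that we shall mark this edge.

\begin{table}[ht]
\centering\small\extrarowheight=2pt
\caption{The automata and their reset thresholds}\label{automata}
\medskip
$\begin{array}{|c|l||c|l|l||l|}
\hline
 & \text{range} & r_a & \text{exceptions for }a & \text{exceptions for }b
 & \text{threshold}\\
\hline
\A{C}_n   & n\ge2            & 0 & n\Rightarrow1 & n\to1 & (n-1)^2\\
\A{W}_n   & n\ge2            & 1 & n\Rightarrow2 & n\to1 & n^2-3n+3\\
\A{F}_n   & n\ge5\text{ odd} & 0 & n\Rightarrow2 & n\to1 & n^2-3n+3\\
\A{B}_n   & n\ge5\text{ odd} & 0 & n{-}1\Rightarrow1,\ n\Rightarrow2 & n\to1
          & n^2-3n+2\\
\hline
\A{D}'_n  & n\ge3            & 1 & n{-}1\to1,\ n\to2 & n\Rightarrow1 & n^2-3n+4\\
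\A{D}''_n & n\ge3            & 1 & n{-}1\to1,\ n\Rightarrow1 & n\to2 & n^2-3n+2\\
\A{G}_n   & n\ge5\text{ odd} & 1 & n{-}2\to1,\ n\to3 & n\Rightarrow1 & n^2-4n+7\\
\hline
\A{E}_n   & n\ge3 & 0 & n{-}1\to n,\ n\Rightarrow1 & n{-}1\to1,\ n\to1
          & n^2-3n+2\\
\A{H}_n   & n\ge4 & 0 & n{-}1\to n,\ n\to n{-}1 & n{-}1\to1,\ n\Rightarrow2
          & n^2-4n+6\\
\hline
\end{array}$
\end{table}

The states are numbered as in \cite{AGV13}, except in the last two rows. Our
states $1,\dots,n$ are called there $3,4,\dots,n,1,2$ in the case of $\A{E}_n$,
and $2,3,\dots,n-1,1,n$ in the case of $\A{H}_n$.\footnote{We take $\A{E}_n$ as it
is drawn in Fig.~6 of \cite{AGV13} and used in the proof of Theorem~4 there. In
the numbering of that paper, $1\cdot b=3$. The displayed formula in the arXiv
version gives $1\cdot b=2$, which is a misprint: with it, $a^2b^3a^2$ would reset
$\A{E}_5$.}

\begin{theorem}[{\cite[Theorems 2--9]{AGV13}}]\label{main}
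Every automaton in Table~\ref{automata} is synchronizing and has the reset
threshold shown in the last column.
\end{theorem}

The proof takes the rest of this section and uses the parameters in
Table~\ref{parameters}. Substitution shows that in every row the claimed threshold
equals
\[
T=k+\ell(m-1)+s-m .
\]

\begin{table}[ht]
\centering\small\extrarowheight=2pt
\caption{Parameters of the proof}\label{parameters}
\medskip
$\begin{array}{|c||c|r|c|c|c||c|l|l|}
\hline
 & m & d & \ell & s & k & x & v & \text{path labelled $v$ from $m$}\\
\hline
\A{C}_n   & n   &  1 & n   & 1 & 0 & b & a     & n\Rightarrow1\\
\A{W}_n   & n   &  1 & n-1 & 2 & 0 & b & a     & n\Rightarrow2\\
\A{F}_n   & n   &  2 & n-1 & 2 & 0 & b & a     & n\Rightarrow2\\
\A{B}_n   & n   &  2 & n-1 & 1 & 0 &   &       & \\
\hline
\A{D}'_n  & n-1 & -1 & n   & 2 & 1 & a & bba   & n{-}1\to n\Rightarrow1\to2\\
\A{D}''_n & n-1 & -1 & n   & 1 & 0 & a & ba    & n{-}1\to n\Rightarrow1\\
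\A{G}_n   & n-2 & -2 & n   & 3 & 2 & a & babaa
          & n{-}2\to n{-}1\to n\Rightarrow1\to2\to3\\
\hline
\A{E}_n   & n-1 &  1 & n   & 1 & 0 & b & aa    & n{-}1\to n\Rightarrow1\\
\A{H}_n   & n-1 &  1 & n-1 & 2 & 1 & b & ab    & n{-}1\to n\Rightarrow2\\
\hline
\end{array}$
\end{table}

Put $r_b=1$ and $\varphi(q)=q\bmod m$ for all $q$, except that $\varphi(n)=0$ in
$\A{E}_n$ and $\A{H}_n$. Then \eqref{edge} holds in all nine automata. Indeed, no
edge raises the state by more than $1$, and every marked edge lowers it by exactly
$\ell-1$. The phase condition is immediate for edges not listed in
Table~\ref{automata}. In the first seven rows, a listed edge $q\to q'$ with label
$y$ has $q'-q-r_y=-m$ if it is unmarked and $q'-q-r_y=d-m$ if it is marked. In the
last two rows, a listed edge with label $y$ starts at phase $0$; it ends at phase
$r_y$ if it is unmarked and at phase $r_y+1$ if it is marked.

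\paragraph*{3.2. Reset words of length $T$.}
Leave $\A{B}_n$ aside for a moment. In the other rows $d$ is coprime to $m$, the
letter $x$ acts on $M$ as $(1\,2\,\dots\,m)$, and $m\cdot v=s$. For $q<m$, the path
labelled $v$ from $q$ avoids the marked edge, which starts at $n$, and ends in
$M$. If $|v|\le2$, this is because the path never leaves $M$. In $\A{D}'_n$ and
$\A{G}_n$, the path reads $b$ only at states of $M$, and $v$ ends with $a^k$, which
maps $Q$ onto $M$. By \eqref{edge}, therefore, $v$ increases $q$ modulo $m$ by the
sum of the numbers $r_y$ along $v$. This sum is $s-d$ in each row, so \eqref{v}
holds. We claim that
\[
x^k(vx^{m-s})^{m-2}v
\]
is a reset word. In $\A{D}''_n$ and $\A{E}_n$ we have $k=0$, and the first letter of
$v$ merges the only state outside $M$ with the state $1$. In the other six automata
$Q\cdot x^k=M$. Either way Lemma~\ref{word} proves the claim. Since $|v|=\ell+s-m$
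in each row, the word has length $T$.

In $\A{B}_n$, the word $u=ab^{n-2}$ fixes $n-1$ and $n$ and moves the other states
along the chains
\[
n-2\mapsto n-4\mapsto\dots\mapsto1\mapsto n-1,\qquad
n-3\mapsto\dots\mapsto2\mapsto n .
\]
With $h=(n-3)/2$ we obtain the reset word given in \cite{AGV13}:
\[
Q\xrightarrow{\ u^h\ }\{1,n-1,n\}\xrightarrow{\ ab^{n-3}\ }\{n-2,n-1\}
\xrightarrow{\ u^h\ }\{1,n-1\}\xrightarrow{\ a\ }\{1\}.
\]
Its length is $2h(n-1)+(n-2)+1=T$.

\paragraph*{3.3. No reset word is shorter.}
Let $w$ be a shortest reset word for any of the nine automata, and let
$Q\cdot w=\{s'\}$.

First, $s'\ge s$. This is trivial if $s=1$. In the five rows with $s>1$, one letter
is a permutation and the other merges just one pair of states, whose image is $s$.
The last letter of $w$ must merge two states, so $s'=s$.

Second, $M\subseteq Q\cdot p$ for every word $p$ of length $k$. This is trivial if
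$k=0$. In the three rows with $k>0$, the letter $x$ permutes $M$ and the other
letter permutes $Q$. That covers every case except $p=ab$ in $\A{G}_n$, and there
$Q\cdot ab=Q\setminus\{n\}\supseteq M$.

Since $m\ge2$, it follows that $|w|>k$. Write $w=pw'$ with $|p|=k$. Then
$M\cdot w'=\{s'\}$, and Lemma~\ref{count} gives
\[
|w|=k+|w'|\ge k+\ell(m-1)+s'-m\ge T .
\]
This proves Theorem~\ref{main}.\qed

\section{Discussion}

\paragraph*{4.1. The role of the digraphs.}
For $\A{W}_n$, $\A{D}'_n$, $\A{D}''_n$, and $\A{G}_n$ we have $r_a=r_b=1$. The proof
of Lemma~\ref{count} then uses only that the $m$ paths have the same length and the
same end, so it is a statement about the underlying digraph. In this form it is a
relative of the usual residue argument for Sylvester's formula, and it takes the
place of \cite[Lemma~1]{GP}.

The other five automata have loops. Their digraphs have exponents linear in $n$,
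so \cite{AGV13} has to pass to auxiliary automata, restrict the factors of a
shortest reset word, and then recover the letters lost in the rewriting. Thus
$\A{E}_n$ is reduced to $\A{C}_{n-1}$, this to $\A{W}_{n-1}$, and this to Wielandt's
digraph. These steps become unnecessary once one uses that paths with the same
label also have the same number of $b$'s. In Lemma~\ref{count} this is just the
choice $r_a=0$.

\paragraph*{4.2. Other related arguments.}
Following individual states as tokens is the idea behind the game in \cite{AVZ},
where the bound comes from a weight function designed for the automaton. Another
short route to the bound for $\A{C}_n$ follows the preimages of the final state,
which are arcs of a circle by an observation of Eppstein \cite{Ep90}. That route
requires a cyclic order preserved by both letters. Lemma~\ref{count} does not, and
$\A{H}_n$, whose letter $a$ is a transposition, has no such order.

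The automata and their thresholds are due to the authors cited above. What we add
is Lemma~\ref{count} and the markings that bring all nine series under it. We have
not seen this count in the literature, although its special case for $\A{C}_n$ is
simple enough to have been noticed before.

\end{document}
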